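\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\BK}{\mathrm{BK}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}

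\title{Explicit Elliptic Chabauty-Kim for Almost All Sets of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Assuming a case of the Bloch-Kato conjecture, Corwin found the form of a Chabauty-Kim function for $\Zb[1/\ell]$-points on a punctured elliptic curve of rank one. We extend his theorem to any number $s$ of inverted primes, show that the function is nonzero, and remove the conjecture for all sets of primes outside a family of density zero. The function is linear in $p$-adic elliptic polylogarithms and occurs in depth $\lceil 2\sqrt{s}\rceil+1$, for every such curve and every good prime $p$. We also find all equations of this kind. For curves of arbitrary rank we show, again unconditionally, that inverting generic primes adds no non-torsion point to the Chabauty-Kim locus in an explicit depth.
\end{abstract}

\tableofcontents

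\section{Introduction}

\subsection{Extended Abstract}

This paper strengthens the main theorem of Corwin \cite{Cor}. We pass from one inverted prime to any number of them, and we need no conjecture for almost every choice of the primes (Theorem \ref{thm:main}). We then determine exactly when such an equation exists (Theorem \ref{thm:sharp}). Finally, for curves of any rank, we compute the effect of generic primes on the Chabauty-Kim locus (Theorem \ref{thm:stable}). The main ingredients are:
\begin{itemize}
\item A reciprocity law that describes the image of the localization map exactly (\S\ref{sec:localization})
\item The use of classes that would violate the Bloch-Kato conjecture as a source of equations (\S\ref{sec:geometric}, \S\ref{sec:rank_one_proofs})
\item A submersion theorem for the local terms of the reciprocity law, viewed as functions of Frobenius (\S\ref{sec:submersion})
\item A dimension count for $p$-adic subanalytic sets (\S\ref{sec:any_rank})
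\end{itemize}

\subsection{The Problem of Explicit Equations}

Let $E$ be an elliptic curve over $\Qb$, and let $\Ec'$ be its affine minimal Weierstrass model. Let $p$ be a prime of good reduction and $S$ a finite set of primes not containing $p$. Put $V=V_pE$, so that $V^\vee=h^1(E)$, and let $r=\dim H^1_f(\Qb,V)$ be the $p$-Selmer rank.

To each quotient of the unipotent fundamental group, Kim's method \cite{Kim09} attaches a subset of $\Ec'(\Zp)$ containing $\Ec'(\Zb[1/S])$. Kim's conjecture \cite[\S3, \S8]{BDCKW} predicts that the two sets agree in large depth. To use the method one wants a nonzero equation of known form, in a depth that is known in advance. The Bloch-Kato conjecture predicts such a depth in terms of $r$ and $|S|$ alone.

\subsection{Quadratic and Cubic Chabauty}

For $r=1$ and $S=\emptyset$ there is an unconditional equation in depth two (\cite{KimMassey}, \cite{BKK}). It is lost once a prime is inverted. Corwin \cite{Cor} treated $r=|S|=1$ in depth three. Assuming $H^1_g(\Qb,V^\vee)=0$, he obtained a function
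\[
c_1J_4+c_2J_3+c_3J_1J_2+c_4J_1^3+c_5J_1
\]
vanishing on the $S$-integral points with prescribed reduction at the bad primes. Here the $J_i$ are Coleman iterated integrals. He remarks that the nonvanishing of this function would follow from a $p$-adic period conjecture.

Balakrishnan, Bianchi and Dogra \cite{BBD} have since given formulas in depth three for $r\le2$, assuming that a $p$-adic $L$-value is nonzero, and have verified new cases of Kim's conjecture. They also explain how the elliptic polylogarithm of Beilinson and Levin \cite{BL} linearizes the Selmer variety. We take that point of view from them. Beyond depth three, the usual dimension count requires the Bloch-Kato conjecture for $\Sym^kV^\vee$ with $k\ge2$.

\subsection{Finiteness in Large Depth}

Finiteness in sufficiently large depth is due to Kim \cite{KimCM} for CM curves at split primes, and to Amadio Guidi for non-CM curves (see the account in \cite[\S1]{Zeh}). Zehavi \cite{Zeh} has recently proved Kim's dimension inequality for all projective curves of genus at least two over $\Qb$, by noncommutative Iwasawa theory. The Iwasawa-theoretic arguments bound the possible failure of the Bloch-Kato conjecture. The depth they give therefore depends on the curve and on $p$.

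\subsection{This Work: Chabauty-Kim at Generic Primes}

For $n\ge1$, let $\Pi_n$ be the metabelian quotient of depth $n+2$ of the unipotent fundamental group. For $n\le2$ this is the full quotient of that depth. We write $\Zc_n(S)\subseteq\Ec'(\Zp)$ for its Chabauty-Kim locus. It is a finite union of sets $\Zc_n(S)_\alpha$, where the \emph{type} $\alpha$ prescribes the local classes at the bad primes (Definition \ref{defn:selmer}).

The local Selmer variety has coordinates $J_1,\Jc_0,\dots,\Jc_n$ (\S\ref{sec:local_selmer}). Here $J_1$ is the elliptic logarithm, and $\Jc_k$ is a vector of $k+1$ elliptic polylogarithms of weight $k+2$. We consider functions
\begin{equation}\label{eqn:form}
\sum_{k=0}^{n}J_1^{\,n-k}\bigl(\lambda_k(\Jc_k)+\gamma_k\bigr)+Q(J_1),
\end{equation}
where the $\lambda_k$ are linear forms, the $\gamma_k$ lie in $\Qp$, and $Q$ is a polynomial of degree at most $n+2$ with $Q(-u)=(-1)^nQ(u)$. Put
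\[
d_n=\Bigl\lfloor\frac{(n+1)^2}{4}\Bigr\rfloor,\qquad b_n=\sum_{k=1}^n\dim H^1_g(\Qb,\Sym^kV^\vee).
\]
The Bloch-Kato conjecture says that $b_n=0$. A statement holds for \emph{almost all $S$ of size $s$} if it fails for only $o(\pi(X)^s)$ of the $s$-tuples of primes up to $X$.

\begin{thm}\label{thm:main}
Suppose $r=1$. In each of the following cases there is, for every type $\alpha$, a nonzero function of the form \eqref{eqn:form} vanishing on $\Zc_n(S)_\alpha$:
\begin{enumerate}
\item[(a)] for almost all $S$ of any given size $s\le d_n$;
\item[(b)] for every $S$ with $|S|\le d_n-b_n$.
\end{enumerate}
Only the constants $\gamma_k$ depend on $\alpha$. In both cases $\Zc_n(S)$ is finite.
\end{thm}

Part (a) involves no conjecture and no $L$-value. It gives finiteness in depth $\lceil2\sqrt s\rceil+1$. Thus depths $3,4,5,6,7$ handle $1,2,4,6,9$ primes, respectively. The case $n=1$ reads as follows.

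\begin{cor}\label{cor:depth3}
Suppose $r=1$. For all primes $\ell$ outside a set of density zero, and for every $\ell\ne p$ if $H^1_g(\Qb,V^\vee)=0$, there is for each type $\alpha$ a nonzero function
\[
c_1J_4+c_2J_3+c_3J_1J_2+c_4J_1^3+c_5J_1+c_0
\]
vanishing on the points of $\Ec'(\Zb[1/\ell])$ of type $\alpha$. One has $c_0=0$ if $\alpha$ is invariant under $[-1]$ at every prime of split multiplicative reduction.
\end{cor}

\begin{rem}
The constant $c_0$ does not appear in \cite{Cor}, where the elimination is carried out for the untwisted Selmer variety. It comes from local classes in $H^1(\Qb_v,V(1))$, which are given by the third Bernoulli polynomial (\cite{SS}; see \cite[\S2.2]{BBD}). It vanishes in both examples of \cite[\S12]{Cor}.
\end{rem}

The range in (a) is sharp up to one cohomological term. If $r=1$ and $E(\Qb)$ is infinite, we define in \S\ref{sec:geometric} an integer $h_n$ with
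\[
0\le h_n\le\sum_{k=1}^n\dim H^2(G_{\Qb,\Sigma},\Sym^kV^\vee),
\]
where $\Sigma$ consists of $p$, $\infty$ and the bad primes. The right side is expected to vanish.

\begin{thm}\label{thm:sharp}
Suppose $r=1$ and $E(\Qb)$ is infinite.
\begin{enumerate}
\item For every $S$ and $\alpha$, the non-torsion points of $\Zc_n(S)_\alpha$ are exactly the non-torsion common zeroes of a linear space of functions of the form \eqref{eqn:form}.
\item If $s\le d_n+h_n$, then $\Zc_n(S)$ is finite for almost all $S$ of size $s$.
\item If $s>d_n+h_n$, then for almost all $S$ of size $s$, each $\Zc_n(S)_\alpha$ contains every non-torsion point of $\Ec'(\Zp)$.
\end{enumerate}
\end{thm}

Combining these results with Zehavi's bound covers every $S$, at a cost in depth that is independent of $S$.

\begin{cor}\label{cor:everyS}
Suppose $r=1$ and $p$ is odd. There is a constant $C=C(E,p)$ such that the conclusion of Theorem \ref{thm:main} holds for every $S$ whenever $n\ge2\sqrt{|S|}+C$. If $E(\Qb)$ is infinite and $n\le2\sqrt s-C$, then the conclusion of Theorem \ref{thm:sharp}(3) holds.
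\end{cor}

Our last theorem allows any rank. It concerns the locus itself and not only its finiteness.

\begin{thm}\label{thm:stable}
Let $r$ be arbitrary, let $S_0$ be a finite set of primes not containing $p$, and let $s\ge1$. For almost all $S$ of size $s$, and all $n$ with $d_n\ge r+|S_0|+s$, the sets $\Zc_n(S_0\cup S)$ and $\Zc_n(S_0)$ have the same non-torsion points. If $S_0\neq\emptyset$, they are equal.
\end{thm}

The sets $\Zc_n(S)$ decrease with $n$ and contain $\Ec'(\Zb[1/S])$. So one instance of Kim's conjecture implies infinitely many others:

\begin{cor}\label{cor:kim}
Suppose $S_0\ne\emptyset$ and $\Zc_n(S_0)=\Ec'(\Zb[1/S_0])$ for some $n$. Then for each $s$ there is an $n'$ such that
\[
\Zc_{n'}(S_0\cup S)=\Ec'(\Zb[1/(S_0\cup S)])
\]
for almost all $S$ of size $s$. For $S_0=\emptyset$ the same holds up to torsion points of $E(\Qp)$.
\end{cor}

The idea is as follows. Equations come from classes in a dual cohomology group, whose dimension is bounded below by an Euler characteristic. Each prime of $S$ imposes one linear condition on these classes. The danger is that all surviving classes are invisible at $p$, and this is what the Bloch-Kato conjecture rules out. But a class that is invisible at $p$ is still visible at almost every other prime. It then gives a relation among the orders of contact with the origin at the primes of $S$, and so removes an unknown.

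Killing Selmer classes with primes chosen by Chebotarev's theorem is familiar from deformation theory, for instance \cite{Ram}. The density statements follow Serre \cite{Ser81}. The cochain form of the reciprocity law goes back to \cite{KimMassey}.

\subsubsection{Paper Outline}

In \S\ref{sec:selmer} we set up the Selmer varieties, and in \S\ref{sec:dual} we study the dual cohomology groups. In \S\ref{sec:localization} we prove the reciprocity law and compute its local terms. In \S\ref{sec:geometric} we derive the equations in rank one. In \S\ref{sec:frobenius} we vary the primes and prove the results for rank one. In \S\ref{sec:any_rank} we prove Theorem \ref{thm:stable}.

\subsection{Future Work}

The statement one would most like is Theorem \ref{thm:main}(a) for every $S$. We do not prove it, and we prove no case of the Bloch-Kato conjecture. Corollary \ref{cor:kim} only propagates Kim's conjecture and needs a first case as input. Our depths are optimal only for the metabelian quotient. For the full fundamental group the conjectural depth is logarithmic in $s$. The equations there are nonlinear in the orders of contact, and our argument does not apply to them.

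\subsection{Notation}

We write $G=G_{\Qb,\Sigma}$ and $G_S=G_{\Qb,\Sigma\cup S}$. For a prime $v$, we let $G_v$ be a decomposition group and $F_v$ an arithmetic Frobenius element. The cyclotomic character is $\chi$. All cochains are continuous, and $h^i=\dim H^i$. The groups $H^1_e$, $H^1_f$ and $H^1_g$ are those of \cite{BK}. We put $B_e=B_{\mathrm{cris}}^{\varphi=1}$.

\section{Selmer Varieties}\label{sec:selmer}

This section fixes conventions and contains nothing new.

\subsection{The Polylogarithmic Quotient}

Let $U$ be the $\Qp$-pro-unipotent geometric fundamental group of $E\setminus\{O\}$. We base it at the tangent vector at $O$ dual to the N\'eron differential $\omega$. Let $U=U^1\supseteq U^2\supseteq\cdots$ be the descending central series, and put
\[
\Pi=\Pi_n=U/[U^2,U^2]U^{n+3}.
\]
The loop around $O$ gives a Galois-equivariant map $\Qp(1)\to U^2$. The commutator subgroup $A$ of $\Pi$ is a free module over $\Sym V/\Sym^{>n}V$ generated by this loop (see \cite[\S2.1]{BBD}). So there is an equivariant exact sequence
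\[
1\to A\to\Pi\to V\to1,\qquad A=\bigoplus_{k=0}^nA_k,\qquad A_k=(\Sym^kV)(1).
\]
An element of $\Pi$ lying over $t\in V$ acts on $A$ as multiplication by $e^t$.

The Kummer class of $-1$ is torsion, so there is a Galois-invariant path from the base point to its negative. Hence $[-1]$ induces a Galois-equivariant involution $\iota$ of $\Pi$. It acts by $-1$ on $V$ and by $(-1)^k$ on $A_k$. Choose a linear section of $\Lie\Pi\to V$ with values in the $(-1)$-eigenspace of $\iota$, and let $\sigma\colon V\to\Pi$ be its exponential. Every element of $\Pi$ is uniquely $a\,\sigma(t)$ with $a=\sum a_k\in A$, and $\iota\sigma(t)=\sigma(-t)$.

We call a polynomial map $u\mapsto a(u)\sigma(t(u))$ \emph{weighted} if $\deg t\le1$ and $\deg a_k\le k+2$ for all $k$. Equivalently, its logarithm has degree at most $j$ modulo $U^{j+1}$, for every $j$. By the Baker-Campbell-Hausdorff formula, products, inverses and Galois translates of weighted maps are weighted.

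\subsection{Local Conditions Away from $p$}

Let $v\ne p$ be a prime. We have $H^0(G_v,V)=H^1(G_v,V)=0$, so
\[
H^1(G_v,\Pi)=H^1(G_v,A)=\bigoplus_kH^1(G_v,A_k).
\]
The space $H^1(G_v,A_0)$ is the line spanned by the Kummer class $\tau_v$ of $v$. If $v$ is good, the other summands vanish by weights. The summand $H^1(G_v,A_1)$ is dual to $H^1(G_v,V^\vee)$, and vanishes unless $E$ has split multiplicative reduction at $v$.

Let $\kappa_v$ denote the unipotent Kummer map. The set $\kappa_v(\Ec'(\Zb_v))$ is finite by \cite[Corollary 0.2]{KT}, and lies in $\{0\}$ if $v$ is good. For its description by components of the special fiber, see \cite{BD} and \cite[\S3]{Cor}. A non-integral point $z$ lies in the punctured formal disc around $O$, whose geometric pro-$p$ fundamental group is $\Zp(1)$. Hence $\kappa_v(z)\in\Qp\tau_v$ for such $z$.

\subsection{The Local Selmer Variety}\label{sec:local_selmer}

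Let $\Pi^{\dR}$ be the de Rham realization of $\Pi$. We use Kim's isomorphism $\Pi^{\dR}/F^0\cong H^1_f(G_p,\Pi)$ (\cite{Kim09}, \cite{Kim12}, \cite{Ols}) in the following form. Given $\gamma\in\Pi^{\dR}\subseteq\Pi(B_{\dR})$, write
\[
\gamma=\mathbf b\,\mathbf b',\qquad\mathbf b\in\Pi(B_e),\quad\mathbf b'\in\Pi(B_{\dR}^+).
\]
Then $\gamma$ corresponds to the cocycle $g\mapsto\mathbf b^{-1}g(\mathbf b)$.

Choose $X_0\in\Lie\Pi^{\dR}$ with $\iota X_0=-X_0$, whose image $\overline X_0\in V^{\dR}$ pairs to $1$ with $\omega$. Since $F^0A^{\dR}=0$, every point of $\Pi^{\dR}/F^0$ has a unique representative
\[
(\Jc_0+\dots+\Jc_n)\cdot\exp(J_1X_0),\qquad J_1\in\Qp,\quad\Jc_k\in A_k^{\dR}.
\]
Through $\kappa_p$, these coordinates become Coleman functions on $\Ec'(\Zp)$. In particular $J_1(z)=\int_O^z\omega$. This function has finite fibers and vanishes exactly at the torsion points.

\begin{fact}[{\cite[Theorem 1]{Kim09}}]\label{fact:dense}
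On each residue disc of $\Ec'(\Zp)$, the map $\kappa_p$ is analytic and has Zariski dense image. Hence a nonzero polynomial in $J_1,\Jc_0,\dots,\Jc_n$ has finitely many zeroes on $\Ec'(\Zp)$.
\end{fact}

For $n=1$, the iterated integrals $J_1,J_2,J_3,J_4$ of \cite[\S10.2]{Cor}, taken from our base point, are another system of coordinates. They have weights $1,2,3,3$ and signs $-,+,-,-$ under $\iota$. We use only this property of them. It implies that the odd functions of weight at most $3$ are spanned by $J_4,J_3,J_1J_2,J_1^3,J_1$.

\subsection{Global Selmer Varieties}

\begin{defn}\label{defn:selmer}
A \emph{type} for $S$ is a family $\alpha=(\alpha_v)_{v\ne p}$ with $\alpha_v=0$ for good $v$ and $\alpha_v\in\kappa_v(\Ec'(\Zb_v))$ for bad $v$. For bad $v\in S$ we also allow $\alpha_v=0$. Let $\Sel_n(S)_\alpha$ be the set of $y\in H^1(G_S,\Pi_n)$ that are crystalline at $p$ and satisfy
\[
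\loc_vy=\alpha_v\quad(v\notin S,\ v\ne p),\qquad\loc_\ell y=\alpha_\ell+m_\ell\tau_\ell\quad(\ell\in S)
\]
for some $m_\ell\in\Qp$. Put
\[
\Zc_n(S)_\alpha=\kappa_p^{-1}\bigl(\loc_p\Sel_n(S)_\alpha\bigr),\qquad\Zc_n(S)=\bigcup_\alpha\Zc_n(S)_\alpha.
\]
\end{defn}

As in \cite{BBD}, we take the image of $\loc_p$ on $\Qp$-points. The set $\Zc_n(S)$ contains $\Ec'(\Zb[1/S])$. It also contains the locus cut out in depth $n+2$ by the refined local conditions of \cite{BD}. At a good prime of $S$ the definition imposes no condition.

Fix a subspace $\Xc\subseteq Z^1(G,V)$ that maps isomorphically onto $H^1_f(\Qb,V)$. Every class in $\Sel_n(S)_\alpha$ is represented by a cocycle lying over a unique $x\in\Xc$.

\section{Ranks of Dual Cohomology Groups}\label{sec:dual}

Let $x\in\Xc$. The group $G$ acts on the affine plane $V$ by
\[
g*t=gt+x(g).
\]
Let $P_x$ be the space of polynomials of degree at most $n$ on this plane, with the induced action. Its filtration by degree has graded pieces $\Sym^kV^\vee$ for $0\le k\le n$. Let $A_x$ denote $A$ with the twisted action $g\cdot_xa=e^{x(g)}g(a)$. Identifying $e^t$ with evaluation at $t$ gives a perfect equivariant pairing
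\[
P_x\times A_x\to\Qp(1).
\]
We put $\Xi_x=H^1(G,P_x)$.

\begin{lemma}\label{lem:Xi}
\leavevmode
\begin{enumerate}
\item $\dim\Xi_x=1+d_n+h^2(G,P_x)$.
\item $\Xi_x=H^1(G_S,P_x)$ for every $S$.
\item The groups $H^1(G,P_x^{\le k})$ form a filtration of $\Xi_x$. Passing to the leading term embeds its $k$th graded piece in $H^1(G,\Sym^kV^\vee)$. The step $k=0$ is spanned by $\log\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge1$ we have $H^0(G,\Sym^kV^\vee)=0$, and $H^1(G,\Qp)=\Qp\log\chi$. This gives (3) and shows that $h^0(G,P_x)=1$.

The $(-1)$-eigenspace of complex conjugation on $P_x$ has dimension $\sum_{k\le n}\lceil k/2\rceil=d_n$. So (1) is the global Euler characteristic formula.

For (2), let $\ell\notin\Sigma$. The restriction of a cocycle to inertia at $\ell$ gives a Frobenius-equivariant map $\Zp(1)\to P_x$. This map is zero, because $P_x$ has non-negative weights.
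\end{proof}

\section{Localization Maps for Selmer Varieties}\label{sec:localization}

\subsection{A Reciprocity Law}

For $x\in\Xc$, define $\delta_x\in Z^2(G,A_x)$ by
\[
\sigma(x(g))\cdot g\bigl(\sigma(x(h))\bigr)=\delta_x(g,h)\,\sigma(x(gh)).
\]
A cochain $g\mapsto a(g)\sigma(x(g))$ is a cocycle if and only if $da=-\delta_x$ in $C^2(-,A_x)$.

Since $H^3(G,\Qp(1))=0$, we may fix a linear map $\eta\colon C^3(G,\Qp(1))\to C^2(G,\Qp(1))$ with $d\eta=\mathrm{id}$ on cocycles. For $\xi\in Z^1(G,P_x)$ put $\epsilon=\eta(\xi\cup\delta_x)$.

Let $v$ be a prime, and let $y_v\in H^1(G_v,\Pi)$ lie over $\loc_vx$. Represent $y_v$ by a cocycle $a_v(g)\sigma(x(g))$. Because $H^0(G_v,V)=0$, the cochain $a_v$ is unique up to a coboundary. The cochain $\xi\cup a_v-\epsilon$ is a cocycle, and we set
\[
\rho_v(x,\xi,y_v)=\inv_v(\xi\cup a_v-\epsilon)\in\Qp.
\]
This is linear in $\xi$. We normalize the common sign of the maps $\inv_v$ so that $\inv_v(\psi\cup\tau_v)=\psi(F_v)$ for unramified characters $\psi$. We extend each $\inv_v$ to a linear form on all $2$-cochains.

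\begin{prop}\label{prop:reciprocity}
Let $x\in\Xc$. For each prime $v\in\Sigma\cup S$, let $y_v\in H^1(G_v,\Pi)$ lie over $\loc_vx$. Then $\sum_v\rho_v(x,\xi,y_v)$ depends only on the class of $\xi$ in $\Xi_x$. It vanishes for all $\xi$ if and only if some $y\in H^1(G_S,\Pi)$ lying over $x$ has localizations $y_v$.
\end{prop}

\begin{proof}
Consider the complex of compactly supported cochains
\[
C^i_c(G_S,A_x)=C^i(G_S,A_x)\oplus\bigoplus_vC^{i-1}(G_v,A_x),\qquad d(c,c')=(dc,\loc c-dc').
\]
We may ignore the real place, since the coefficients are $\Qp$-vector spaces. The pair $(\delta_x,(-a_v))$ is a $2$-cocycle. It is a coboundary exactly when there is a global cochain $a$ with $da=-\delta_x$ that agrees with each $a_v$ up to a coboundary. This says that $y$ exists.

By Poitou-Tate duality (\cite[Chapter 5]{Nek}), the pairing
\[
H^1(G_S,P_x)\times H^2_c(G_S,A_x)\to H^3_c(G_S,\Qp(1))\cong\Qp
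\]
is perfect. The product of $\xi$ with our class is represented by $(\xi\cup\delta_x,(\xi\cup a_v))$. Subtracting $d(\epsilon,0)$ turns this into $(0,(\xi\cup a_v-\epsilon))$, whose trace is $\sum_v\rho_v(x,\xi,y_v)$. We conclude by Lemma \ref{lem:Xi}(2).
\end{proof}

\subsection{Local Terms Away from $p$}

Let $v\ne p$. The group $G_v$ has a unique fixed point $t_v=t_v(x)$ in the affine plane, and it depends linearly on $x$. Thus $x(g)=t_v-gt_v$ for $g\in G_v$. Put
\[
\Phi_{x,\xi}(v)=\inv_v(\xi\cup e^{t_v}\tau_v).
\]

\begin{lemma}\label{lem:away}
For $y_v\in H^1(G_v,A)$ we have
\[
\rho_v(x,\xi,y_v)=\rho_v(x,\xi,0)+\inv_v(\xi\cup e^{t_v}y_v).
\]
If $v$ is good, then $\rho_v(x,\xi,0)=0$, and $\Phi_{x,\xi}(v)$ is the value of the polynomial $\xi(F_v)$ at the point $t_v$.
\end{lemma}

\begin{proof}
Represent $y_v$ by a cocycle with values in $A$. A representative lying over $x$ is
\begin{equation}\label{eqn:lift_v}
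g\mapsto\sigma(t_v)\,y_v(g)\,g(\sigma(t_v))^{-1}=\bigl(e^{t_v}y_v(g)\bigr)\cdot\sigma(t_v)\,g(\sigma(t_v))^{-1}.
\end{equation}
This gives the formula. If $v$ is good and $y_v=0$, then all the cochains involved factor through the unramified quotient $\widehat{\Zb}$ of $G_v$, and $H^2(\widehat\Zb,\Qp(1))=0$. Finally, $\xi\cup e^{t_v}\tau_v=\psi\cup\tau_v$, where $\psi$ is the unramified character $g\mapsto\xi(g)(t_v)$.
\end{proof}

\subsection{The Local Term at $p$}

For $x\in\Xc$ there is a unique $\beta=\beta(x)\in V\otimes B_e$ with $x(g)=g\beta-\beta$ on $G_p$. There is then a unique $J_1(x)\in\Qp$ for which
\[
\beta'=J_1(x)\overline X_0-\beta
\]
lies in $V\otimes B_{\dR}^+$. All three quantities are linear in $x$. The crystalline classes lying over $\loc_px$ are the classes $y(x,a)$ of $a\cdot\exp(J_1(x)X_0)$, for $a\in A^{\dR}$.

\begin{lemma}\label{lem:at_p}
We have $e^{-\beta}a\in D_{\dR}(A_x)$, and
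\[
\rho_p(x,\xi,y(x,a))=\rho_p(x,\xi,y(x,0))+\inv_p\bigl(\xi\cup\exp_{\BK}(e^{-\beta}a)\bigr).
\]
The class $y(x,a)$ has a representative over $x$ that is polynomial in $(x,a)$. For fixed $x$, the resulting representative of $y(ux,0)$ is weighted in $u$.
\end{lemma}

\begin{proof}
Fix a $\Qp$-linear map $\pi\colon B_{\dR}\to B_e$ such that $1-\pi$ has image in $B_{\dR}^+$. Put
\[
\tilde a=\sigma(\beta)^{-1}\cdot a\exp(J_1(x)X_0)\cdot\sigma(\beta')^{-1}\in A\otimes B_{\dR}.
\]
Then $\tilde a=e^{-\beta}a+\tilde a_0$, where $\tilde a_0$ is the value at $a=0$. In the recipe of \S\ref{sec:local_selmer} we may take $\mathbf b=\sigma(\beta)\,\pi(\tilde a)$. The resulting cocycle is
\begin{equation}\label{eqn:lift_p}
g\mapsto\bigl(g\cdot_x\pi(\tilde a)-\pi(\tilde a)\bigr)\cdot\sigma(\beta)^{-1}g(\sigma(\beta)),
\end{equation}
and it lies over $x$.

The element $e^{-\beta}a$ is invariant under the twisted action, because $x(g)-g\beta=-\beta$. The part of \eqref{eqn:lift_p} that depends on $a$ is $g\mapsto(g\cdot_x-1)\pi(e^{-\beta}a)$. By definition this represents $\exp_{\BK}(e^{-\beta}a)$.

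The last two claims follow from \eqref{eqn:lift_p}. Indeed $\sigma(u\beta)$, $\sigma(u\beta')$ and $\exp(uJ_1(x)X_0)$ are weighted, and $\pi$ is $\Qp$-linear.
\end{proof}

\section{Geometric Step}\label{sec:geometric}

In this section $r=1$, and we assume that $J_1$ is nonzero on $\Xc$. This holds if $E(\Qb)$ is infinite. Choose $x_1\in\Xc$ with $J_1(x_1)=1$. We abbreviate
\[
\Xi=\Xi_{x_1},\quad\Phi_\xi=\Phi_{x_1,\xi},\quad\beta=\beta(x_1),\quad t_v=t_v(x_1),\quad h_n=h^2(G,P_{x_1}).
\]
Since $H^2(G,\Qp)=0$, the integer $h_n$ satisfies the bound stated in the introduction.

\subsection{Computing the Equations}

For $\xi\in Z^1(G,P_{x_1})$ and $u\in\Qp$, define
\[
\xi^{(u)}(g)(t)=u^n\,\xi(g)(t/u).
\]
This is polynomial in $u$ and lies in $Z^1(G,P_{ux_1})$. For $u\ne0$, let $\theta_u$ act on $A_k$ by $u^k$. Then $\theta_u(e^ta)=e^{ut}\theta_u(a)$. Hence $\theta_u$ is an isomorphism $A_{x_1}\to A_{ux_1}$, and
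\begin{equation}\label{eqn:scaling}
\langle\xi^{(u)},\theta_ua\rangle=u^n\langle\xi,a\rangle.
\end{equation}
In particular $\xi\mapsto\xi^{(u)}$ is an isomorphism $\Xi\to\Xi_{ux_1}$ for $u\neq0$.

For a type $\alpha$, let $\alpha_{v,k}$ be the component of $\alpha_v$ in $H^1(G_v,A_k)$. Define
\begin{align*}
\lambda_k(a)&=\inv_p\bigl(\xi\cup\exp_{\BK}(e^{-\beta}a)\bigr)\qquad(a\in A_k^{\dR}),\\
\gamma_k&=\sum_{v\text{ bad}}\inv_v(\xi\cup e^{t_v}\alpha_{v,k}),\\
Q(u)&=\rho_p(ux_1,\xi^{(u)},y(ux_1,0))+\sum_{v\text{ bad}}\rho_v(ux_1,\xi^{(u)},0).
\end{align*}
Let $f_{\xi,\alpha}$ be the function \eqref{eqn:form} with these data. It is linear in $\xi$.

\begin{prop}\label{prop:equation}
The function $Q$ is a polynomial of degree at most $n+2$, and $Q(-u)=(-1)^nQ(u)$. Let $z\in\Ec'(\Zp)$ and $u=J_1(z)$. Take $y_p=\kappa_p(z)$, take $y_\ell=\alpha_\ell+m_\ell\tau_\ell$ for $\ell\in S$, and take $y_v=\alpha_v$ otherwise. Then
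\begin{equation}\label{eqn:main}
\sum_v\rho_v(ux_1,\xi^{(u)},y_v)=f_{\xi,\alpha}(z)+u^n\sum_{\ell\in S}m_\ell\Phi_\xi(\ell).
\end{equation}
\end{prop}

\begin{proof}
The cochain $\delta_{ux_1}$ is weighted in $u$. So are the local cocycles \eqref{eqn:lift_v} with $y_v=0$ and \eqref{eqn:lift_p} with $a=0$. The twisted action of $G$ on $A$ preserves this property. The component of $\xi^{(u)}$ of degree $k$ in $t$ has degree $n-k$ in $u$. Therefore $\xi^{(u)}\cup\delta_{ux_1}$ and the cochains $\xi^{(u)}\cup a_v$ have degree at most $n+2$ in $u$. Since $\eta$ and $\inv_v$ are linear, the same holds for $Q$.

Replacing $u$ by $-u$ has the effect of applying $\iota$ to $\delta_{ux_1}$, to the class $y(ux_1,0)$, and to the cocycles \eqref{eqn:lift_v} with $y_v=0$. Also $\langle\xi^{(-u)},\iota a\rangle=(-1)^n\langle\xi^{(u)},a\rangle$. This gives the parity of $Q$.

For $a\in A_k^{\dR}$ and $u\ne0$ we have $e^{-u\beta}a=u^{-k}\theta_u(e^{-\beta}a)$. So by \eqref{eqn:scaling},
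\[
\inv_p\bigl(\xi^{(u)}\cup\exp_{\BK}(e^{-u\beta}a)\bigr)=u^{n-k}\lambda_k(a).
\]
In the same way, a class $c\in H^1(G_v,A_k)$ satisfies
\[
\inv_v(\xi^{(u)}\cup e^{ut_v}c)=u^{n-k}\inv_v(\xi\cup e^{t_v}c).
\]
Both identities are polynomial in $u$, so they also hold at $u=0$. Now \eqref{eqn:main} follows from Lemmas \ref{lem:away} and \ref{lem:at_p}.
\end{proof}

\subsection{Eliminating the Primes of $S$}

Put
\[
\Xi_S=\{\xi\in\Xi:\Phi_\xi(\ell)=0\text{ for all }\ell\in S\},\qquad\Xi^0=\{\xi\in\Xi:\lambda_0=\dots=\lambda_n=0\}.
\]

\begin{prop}\label{prop:exact}
The functions $f_{\xi,\alpha}$ with $\xi\in\Xi_S$ vanish on $\Zc_n(S)_\alpha$. Conversely, a non-torsion point of $\Ec'(\Zp)$ at which they all vanish lies in $\Zc_n(S)_\alpha$.
\end{prop}

\begin{proof}
If $\kappa_p(z)$ comes from a class in $\Sel_n(S)_\alpha$, that class lies over $J_1(z)x_1$. By Proposition \ref{prop:reciprocity}, the expression \eqref{eqn:main} then vanishes. This proves the first claim.

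Conversely, suppose $u=J_1(z)\ne0$. By Proposition \ref{prop:reciprocity} and \eqref{eqn:main} with all $m_\ell=0$, the map $\xi\mapsto f_{\xi,\alpha}(z)$ is a linear form on $\Xi$. If it vanishes on $\Xi_S$, it is a linear combination of the forms $\xi\mapsto\Phi_\xi(\ell)$ with $\ell\in S$. So we can choose the $m_\ell$ to make \eqref{eqn:main} vanish for all $\xi$. The classes $\xi^{(u)}$ exhaust $\Xi_{ux_1}$, so Proposition \ref{prop:reciprocity} supplies the required global class.
\end{proof}

\begin{lemma}\label{lem:Xi0}
We have $\log\chi\notin\Xi^0$ and $\dim\Xi^0\le b_n$.
\end{lemma}

\begin{proof}
Suppose $\xi$ has values in $P_{x_1}^{\le k}$, with leading term $\overline\xi\in H^1(G,\Sym^kV^\vee)$. Then $\xi$ annihilates $A_j$ for $j>k$. For $a\in A_k^{\dR}$ this gives
\[
\lambda_k(a)=\inv_p(\overline\xi\cup\exp_{\BK}a).
\]
Hence $\lambda_k=0$ if and only if $\loc_p\overline\xi$ is orthogonal to $H^1_e(G_p,A_k)$. By \cite[Proposition 3.8]{BK}, this means that $\overline\xi\in H^1_g(\Qb,\Sym^kV^\vee)$.

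For $k=0$ this group is zero, since $\log\chi$ pairs nontrivially with $\Zp^\times$. Both claims now follow from Lemma \ref{lem:Xi}(3).
\end{proof}

\section{Variation of Frobenius}\label{sec:frobenius}

In \S\ref{sec:lie_group} and \S\ref{sec:submersion} the rank $r$ is arbitrary.

\subsection{A $p$-adic Lie Group}\label{sec:lie_group}

As a vector space, $P_x=\bigoplus_k\Sym^kV^\vee$ does not depend on $x$.

\begin{lemma}\label{lem:finite}
The spaces $Z^1(G,P_x)$, for $x\in\Xc$, all lie in one finite-dimensional space $\mathcal C$ of cochains. There is a compact $p$-adic Lie quotient $\Gc$ of $G$ on which the action on $V$, every $x\in\Xc$, and every $\xi\in Z^1(G,P_x)$ are given by analytic functions.
\end{lemma}

\begin{proof}
Write $\xi=\sum\xi_k$. The cocycle condition expresses the untwisted coboundary $d\xi_k$ as a polynomial in $x$ and the $\xi_j$ with $j>k$. Each space $Z^1(G,\Sym^kV^\vee)$ is finite-dimensional. By descending induction, each $\xi_k$ lies in a fixed finite-dimensional space.

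Each pair $(x,\xi)$ defines a representation of $G$ that is an extension of $\Qp$ by $P_x$. By what we have just shown, the matrix coefficients of all these representations span a finite-dimensional space $\mathcal F$ of functions on $G$. This space is stable under translation. Let $\Gc$ be the image of $G$ in $\GL(\mathcal F)$. Elements of $\mathcal F$ are restrictions of linear forms on $\operatorname{End}\mathcal F$, so they are analytic on $\Gc$. Since $n\ge1$, they determine the affine action attached to each $x$.
\end{proof}

We use two standard properties of $V$. It is irreducible as a representation of $G$, and the image of $G$ in $\GL(V)$ contains an open group of homotheties. These follow from \cite{Ser68} and the theory of complex multiplication.

Let $\Gc^\circ\subseteq\Gc$ be the open set on which $1-g$ is invertible on $V$. Multiplying by homotheties shows that the analytic function $\det(1-g)$ does not vanish identically on any nonempty open set. So the complement of $\Gc^\circ$ is closed and has measure zero.

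An element $g\in\Gc^\circ$ has the unique fixed point $t_g=(1-g)^{-1}x(g)$ in the affine plane. Put
\[
\Phi_{x,\xi}(g)=\xi(g)(t_g).
\]
This vanishes when $\xi$ is a coboundary, so it defines an analytic map
\[
\Phi_x\colon\Gc^\circ\to\Xi_x^\vee.
\]
For $\ell\notin\Sigma$ we have $F_\ell\in\Gc^\circ$. By Lemma \ref{lem:away}, $\Phi_{x,\xi}(\ell)=\Phi_{x,\xi}(F_\ell)$ for any choice of $F_\ell$.

\begin{lemma}\label{lem:chebotarev}
Let $Z\subseteq\Gc^s$ be a subset whose closure has measure zero. For almost all $(\ell_1,\dots,\ell_s)$, the Frobenius elements can be chosen so that $(F_{\ell_1},\dots,F_{\ell_s})\notin Z$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose a finite quotient $\Gamma$ of $\Gc$ such that the image of $Z$ is a proportion less than $\varepsilon$ of $\Gamma^s$. For an exceptional tuple, the whole product of the Frobenius classes in $\Gamma$ lies in this image. By Chebotarev's theorem, such tuples have upper density less than $\varepsilon$.
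\end{proof}

\subsection{The Submersion Theorem}\label{sec:submersion}

\begin{thm}\label{thm:submersion}
If $x\ne0$, then $\Phi_x\colon\Gc^\circ\to\Xi_x^\vee$ is a submersion at every point.
\end{thm}

\begin{proof}
We must show that for a nonzero class $\xi$, the function $\Phi_{x,\xi}$ has nonzero differential at each $g\in\Gc^\circ$. For $\xi=\log\chi$ the function is $\log\chi$ itself, and the claim is clear. So assume $\xi\notin\Qp\log\chi$.

Let $K\subseteq\Gc$ be the kernel of the action on $V$. Let $N\subseteq K$ be the kernel of the affine action. Let $M$ be $V$, or $\Sym^kV^\vee$ with $k\ge1$. Some central element of $\Gc/K$ acts on $M$ by a scalar different from $1$, so $H^1(\Gc/K,M)=0$. Hence restriction
\begin{equation}\label{eqn:sah}
H^1(\Gc,M)\to\operatorname{Hom}_{\Gc}(K,M)
\end{equation}
is injective.

\emph{Step 1: $K/N$ is a lattice of translations.} By \eqref{eqn:sah}, $x$ is nonzero on $K$. The span of $x(K)$ is a subrepresentation of $V$, so it is all of $V$. An element $k\in K$ acts on the plane as translation by $x(k)$.

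\emph{Step 2: $\xi$ is nonzero on $N$.} The restriction of $\xi$ to $N$ is a homomorphism that depends only on the class of $\xi$. By Lemma \ref{lem:Xi}(3), we may assume that $\xi$ has values in $P_x^{\le k}$ for some $k\ge1$, and that its leading term $\overline\xi$ is a nonzero class. By \eqref{eqn:sah}, $\overline\xi$ is nonzero on $K$. If it vanished on $N$, Step 1 would give a nonzero equivariant map $V\to\Sym^kV^\vee$. This is impossible, because homotheties act on the two sides by different characters.

\emph{Step 3: the polynomials $\xi(\nu)$, for $\nu\in N$, have no common zero.} We have $\xi(h\nu h^{-1})=h\,\xi(\nu)$ for $h\in\Gc$. So the set of common zeroes is stable under $\Gc$. By Step 1 it is open. By Step 2 it lies in the zero set of a nonzero polynomial. Therefore it is empty.

Now let $\nu\in N$. Then $t_{\nu g}=t_g$ and $\xi(\nu g)=\xi(\nu)+\xi(g)$, so
\[
\Phi_{x,\xi}(\nu g)=\Phi_{x,\xi}(g)+\xi(\nu)(t_g).
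\]
By Step 3, $\nu\mapsto\xi(\nu)(t_g)$ is a nonzero continuous homomorphism from the compact $p$-adic Lie group $N$ to $\Qp$. Such a homomorphism has nonzero differential.
\end{proof}

\begin{cor}\label{cor:generic}
Let $x\ne0$, and let $W$ be a proper algebraic subset of $(\Xi_x^\vee)^s$. Then $(\Phi_x(F_{\ell_1}),\dots,\Phi_x(F_{\ell_s}))\notin W$ for almost all $(\ell_1,\dots,\ell_s)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:submersion}, the preimage of $W$ in $(\Gc^\circ)^s$ has measure zero. It is closed in $(\Gc^\circ)^s$, whose complement in $\Gc^s$ also has measure zero. So Lemma \ref{lem:chebotarev} applies.
\end{proof}

\subsection{Proofs in Rank One}\label{sec:rank_one_proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sharp}]
If $J_1$ vanishes on $\Xc$, then $J_1^{n+2}$ vanishes on $\Zc_n(S)$ for every $S$, and it has the form \eqref{eqn:form}. So we may assume that we are in the situation of \S\ref{sec:geometric}. Theorem \ref{thm:sharp}(1) is then Proposition \ref{prop:exact}.

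Suppose that $\Xi_S\not\subseteq\Xi^0$, and choose $\xi\in\Xi_S\setminus\Xi^0$. For every $\alpha$, the function $f_{\xi,\alpha}$ is a nonzero polynomial of the form \eqref{eqn:form} that vanishes on $\Zc_n(S)_\alpha$. Only its constants $\gamma_k$ depend on $\alpha$. By Fact \ref{fact:dense}, $\Zc_n(S)$ is finite. It remains to decide when $\Xi_S\not\subseteq\Xi^0$. Recall from Lemma \ref{lem:Xi} that
\[
\dim\Xi=1+d_n+h_n.
\]

If $|S|\le d_n-b_n$, then $\dim\Xi_S\ge1+b_n>\dim\Xi^0$ by Lemma \ref{lem:Xi0}. This proves Theorem \ref{thm:main}(b).

Suppose $s\le d_n+h_n$. By Lemma \ref{lem:Xi0}, there is a nonzero form $\mu\in\Xi^\vee$ vanishing on $\Xi^0$. Since $s+1\le\dim\Xi$, the tuples $(\phi_1,\dots,\phi_s)$ for which $\mu,\phi_1,\dots,\phi_s$ are linearly dependent form a proper algebraic subset of $(\Xi^\vee)^s$. By Corollary \ref{cor:generic}, for almost all $S$ the form $\mu$ is not in the span of the forms $\Phi_{x_1}(F_\ell)$ with $\ell\in S$. Then $\mu$ is nonzero on $\Xi_S$, so $\Xi_S\not\subseteq\Xi^0$. This proves Theorem \ref{thm:main}(a) and Theorem \ref{thm:sharp}(2).

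Finally, suppose $s>d_n+h_n$. The $s$-tuples that do not span $\Xi^\vee$ form a proper algebraic subset. So $\Xi_S=0$ for almost all $S$, and Proposition \ref{prop:exact} gives Theorem \ref{thm:sharp}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:depth3}]
Take $n=1$, so that $d_1=1$ and $b_1=\dim H^1_g(\Qb,V^\vee)$. Apart from the constant $c_0=\gamma_1$, the function \eqref{eqn:form} is odd and has weight at most $3$. By \S\ref{sec:local_selmer}, it has the stated form.

The constant $\gamma_1$ involves only the classes $\alpha_{v,1}$. Such a class vanishes unless $v$ is split multiplicative. It also vanishes if $\iota\alpha_v=\alpha_v$, because $\iota$ acts on $A_1$ by $-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:everyS}]
We use \cite[Theorem 1.1]{Zeh} with $g=1$. For odd $p$, it states that $h^2(G,(\Sym^kV)(j))$ is bounded by a constant depending only on $E$ and $p$, provided that $k+2j$ avoids a certain finite set. So $h^2(G,A_k)$ and $h^2(G,\Sym^kV^\vee)$ are bounded independently of $k$. In particular $h_n=O(n)$.

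For $k\ge1$, local duality and the local Euler characteristic formula give $H^1_e(G_p,A_k)=H^1(G_p,A_k)$. Hence $H^1_g(G_p,\Sym^kV^\vee)=0$. For $v\ne p$ they give
\[
h^1(G_v,\Sym^kV^\vee)=h^0(G_v,\Sym^kV^\vee)\le1.
\]
Poitou-Tate duality then shows that
\[
\dim H^1_g(\Qb,\Sym^kV^\vee)\le h^2(G,A_k)+|\Sigma|.
\]
So $b_n=O(n)$ as well. Since $d_n=n^2/4+O(n)$, the two claims follow from Theorem \ref{thm:main}(b) and Theorem \ref{thm:sharp}(3).
\end{proof}

\section{Curves of Arbitrary Rank}\label{sec:any_rank}

We now prove Theorem \ref{thm:stable}. The parameters $x$ and $m_\ell$ range over non-compact sets, while Lemma \ref{lem:chebotarev} concerns a closure. To control that closure we use subanalytic geometry.

\subsection{Subanalytic Sets}

A subset of $\Qp^N$ is \emph{subanalytic} if it is first-order definable from the field operations and power series that converge on closed polydiscs. Compact analytic submanifolds, such as $\Gc$, are subanalytic.

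\begin{fact}[{\cite[\S3]{DD}, \cite{DHM}, \cite{CDL}}]\label{fact:suban}
Subanalytic sets have a dimension, which is the usual one for manifolds. It has the following properties.
\begin{enumerate}
\item It does not increase under subanalytic maps, and it is unchanged by taking the closure.
\item If a subanalytic map has target of dimension at most $a$ and fibers of dimension at most $b$, then its source has dimension at most $a+b$.
\item In a compact manifold of dimension $N$, a subanalytic subset of dimension less than $N$ has measure zero.
\end{enumerate}
\end{fact}

\subsection{The Dimension Count}

\begin{prop}\label{prop:no_new}
Suppose $d_n\ge r+|S_0|+s$. For almost all $S$ of size $s$, the following holds for every type $\alpha$. If $y\in\Sel_n(S_0\cup S)_\alpha$ and $\loc_py\in\kappa_p(\Ec'(\Zp))$, then either $y$ lies over $x=0$, or $\loc_\ell y=0$ for all $\ell\in S$.
\end{prop}

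\begin{proof}
We discard the tuples that have a repeated prime or that meet $\Sigma\cup S_0$. The types for $S_0\cup S$ are then the types for $S_0$.

Let $\mathcal P$ be the set of tuples $(x,z,\alpha,m',m)$ in which
\[
x\in\Xc\setminus\{0\},\quad z\in\Ec'(\Zp),\quad J_1(z)=J_1(x),\quad m'\in\Qp^{S_0},\quad m\in\Qp^s\setminus\{0\},
\]
and $\alpha$ is a type. This set is subanalytic. There are finitely many types, and finitely many $z$ for each $x$. So
\[
\dim\mathcal P\le r+|S_0|+s.
\]
Put $m'_v=0$ for $v\notin S_0$. To a point of $\mathcal P$ we attach the function
\[
R(\xi)=\rho_p(x,\xi,\kappa_p(z))+\sum_{v\in(\Sigma\cup S_0)\setminus\{p,\infty\}}\rho_v(x,\xi,\alpha_v+m'_v\tau_v).
\]
By Proposition \ref{prop:reciprocity}, it is a linear form on $\Xi_x$. Let $\mathcal I\subseteq\mathcal P\times(\Gc^\circ)^s$ be the set on which
\begin{equation}\label{eqn:incidence}
R(\xi)+\sum_{i=1}^sm_i\,\Phi_{x,\xi}(g_i)=0\qquad\text{for all }\xi\in Z^1(G,P_x).
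\end{equation}

We check that $\mathcal I$ is subanalytic. The pairs $(x,\xi)$ with $\xi\in Z^1(G,P_x)$ form an algebraic subset of the space $\Xc\times\mathcal C$ of Lemma \ref{lem:finite}. By \eqref{eqn:lift_v} and Lemma \ref{lem:at_p}, $R(\xi)$ is a polynomial in $x$, $\xi$, $m'$ and the $\Jc_k(z)$. The functions $\Jc_k$ are analytic on the finitely many residue discs of $\Ec'(\Zp)$. Finally, $\Phi_{x,\xi}(g)$ is a rational function of $x$, $\xi$ and finitely many analytic functions on $\Gc$.

Fix a point of $\mathcal P$. Since $x\ne0$ and some $m_i\ne0$, Theorem \ref{thm:submersion} shows that
\[
(g_1,\dots,g_s)\mapsto\sum_im_i\Phi_x(g_i)
\]
is a submersion to $\Xi_x^\vee$. So the fiber of $\mathcal I$ over this point is either empty or a submanifold of codimension $\dim\Xi_x\ge1+d_n$. By Fact \ref{fact:suban},
\[
\dim\mathcal I\le(r+|S_0|+s)+s\dim\Gc-(1+d_n)<s\dim\Gc.
\]
Let $Z$ be the image of $\mathcal I$ in $\Gc^s$. By Fact \ref{fact:suban} again, the closure of $Z$ has measure zero.

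Now suppose that the conclusion fails for $S=\{\ell_1,\dots,\ell_s\}$. The offending class $y$ defines a point of $\mathcal P$, with $\loc_{\ell_i}y=m_i\tau_{\ell_i}$. By Proposition \ref{prop:reciprocity} and Lemma \ref{lem:away}, equation \eqref{eqn:incidence} holds with $g_i=F_{\ell_i}$, for every choice of Frobenius elements. So all such choices lie in $Z$. By Lemma \ref{lem:chebotarev}, these sets $S$ have density zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The inclusion $\Zc_n(S_0)\subseteq\Zc_n(S_0\cup S)$ is clear. Let $n_0$ be the least integer with $d_{n_0}\ge r+|S_0|+s$. Let $S$ be disjoint from $\Sigma\cup S_0$ and satisfy the conclusion of Proposition \ref{prop:no_new} for $n_0$.

Let $n\ge n_0$, and let $z\in\Zc_n(S_0\cup S)$. Choose $y\in\Sel_n(S_0\cup S)_\alpha$ with $\loc_py=\kappa_p(z)$. Write $\loc_\ell y=m_\ell\tau_\ell$ for $\ell\in S$, and let $x$ be the image of $y$ in $\Xc$. Projection to $\Pi_{n_0}$ changes neither $x$ nor the $m_\ell$. So either all $m_\ell$ vanish or $x=0$.

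If all $m_\ell$ vanish, then $y$ is unramified at $S$. It therefore lies in $\Sel_n(S_0)_\alpha$, and $z\in\Zc_n(S_0)$.

If $x=0$, then $J_1(z)=0$, so $z$ is a torsion point. This proves the first assertion. Suppose in addition that $S_0$ contains a prime $\ell_0$. Since $x=0$, we may regard $y$ as an element of $H^1(G_{S_0\cup S},A)$. For a prime $q$, let $[q]$ be its global Kummer class, with values in $A_0=\Qp(1)$. Put
\[
y'=y-\sum_{\ell\in S}m_\ell[\ell]+\mu[\ell_0],\qquad\mu=\frac{\sum_{\ell\in S}m_\ell\log_p\ell}{\log_p\ell_0}.
\]
The line $H^1_f(G_p,\Qp(1))$ is identified with $\Qp$ by $\log_p$, so $\loc_py'=\loc_py$. At a prime $v\ne p$, the class $[q]$ localizes to $\tau_v$ if $v=q$, and to zero otherwise. Hence $y'\in\Sel_n(S_0)_\alpha$, and $z\in\Zc_n(S_0)$.
\end{proof}

\begin{thebibliography}{BDCKW18}

\bibitem[BBD26]{BBD} J.~S. Balakrishnan, F.~Bianchi and N.~Dogra, \emph{$p$-adic elliptic polylogarithms and cubic Chabauty}, arXiv:2604.20662.

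\bibitem[BDCKW18]{BDCKW} J.~S. Balakrishnan, I.~Dan-Cohen, M.~Kim and S.~Wewers, \emph{A non-abelian conjecture of Tate-Shafarevich type for hyperbolic curves}, Math. Ann. 372 (2018).

\bibitem[BKK11]{BKK} J.~S. Balakrishnan, K.~S. Kedlaya and M.~Kim, \emph{Appendix and erratum to ``Massey products for elliptic curves of rank 1''}, J. Amer. Math. Soc. 24 (2011).

\bibitem[BL94]{BL} A.~Beilinson and A.~Levin, \emph{The elliptic polylogarithm}, in Motives, Proc. Sympos. Pure Math. 55, Part 2 (1994).

\bibitem[BD19]{BD} L.~A. Betts and N.~Dogra, \emph{The local theory of unipotent Kummer maps and refined Selmer schemes}, arXiv:1909.05734.

\bibitem[BK90]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, in The Grothendieck Festschrift I (1990).

\bibitem[Cor21]{Cor} D.~Corwin, \emph{Explicit motivic mixed elliptic Chabauty-Kim}, arXiv preprint, February 2021.

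\bibitem[CDL17]{CDL} P.~Cubides Kovacsics, L.~Darni\`ere and E.~Leenknegt, \emph{Topological cell decomposition and dimension theory in $P$-minimal fields}, J. Symb. Log. 82 (2017).

\bibitem[DD88]{DD} J.~Denef and L.~van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. 128 (1988).

\bibitem[DHM99]{DHM} L.~van den Dries, D.~Haskell and D.~Macpherson, \emph{One-dimensional $p$-adic subanalytic sets}, J. London Math. Soc. 59 (1999).

\bibitem[Kim09]{Kim09} M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. RIMS 45 (2009).

\bibitem[Kim10a]{KimMassey} M.~Kim, \emph{Massey products for elliptic curves of rank 1}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Kim10b]{KimCM} M.~Kim, \emph{$p$-adic $L$-functions and Selmer varieties associated to elliptic curves with complex multiplication}, Ann. of Math. 172 (2010).

\bibitem[Kim12]{Kim12} M.~Kim, \emph{Tangential localization for Selmer varieties}, Duke Math. J. 161 (2012).

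\bibitem[KT08]{KT} M.~Kim and A.~Tamagawa, \emph{The $l$-component of the unipotent Albanese map}, Math. Ann. 340 (2008).

\bibitem[Nek06]{Nek} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem[Ols11]{Ols} M.~Olsson, \emph{Towards non-abelian $p$-adic Hodge theory in the good reduction case}, Mem. Amer. Math. Soc. 210 (2011).

\bibitem[Ram99]{Ram} R.~Ramakrishna, \emph{Lifting Galois representations}, Invent. Math. 138 (1999).

\bibitem[SS91]{SS} N.~Schappacher and A.~J. Scholl, \emph{The boundary of the Eisenstein symbol}, Math. Ann. 290 (1991).

\bibitem[Ser68]{Ser68} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Ser81]{Ser81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).

\bibitem[Zeh26]{Zeh} S.~Zehavi, \emph{The Chabauty-Kim dimension inequality via noncommutative Iwasawa theory}, arXiv:2611.18218.

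\end{thebibliography}

\end{document}
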